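\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Outage Optimality of Constant Power and On-Off Transmission
over Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that does not know the channel sends each codeword over $n$
independent Nakagami-$m$ fading slots, where $m\ge1$. We ask how it should
spend its energy to minimize the outage probability. The problem is neither
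convex nor separable, and it is the counterpart for parallel channels of
Telatar's outage conjecture. For every $n$ and every signal-to-noise ratio
(SNR), we prove that constant power is the unique optimum at all rates up to
the capacity of the unfaded channel. From $0$\,dB upward, it is optimal at
all rates. This determines the $\varepsilon$-outage capacity for every
$\varepsilon\le1/2$, and the level $1/2$ cannot be raised. We then solve the
long-run problem for an energy harvesting node, with no restriction on rate
or SNR. For any stationary ergodic energy supply and an infinite buffer, an
on-off policy that reads one bit of the buffer state is exactly optimal, even
among policies that know all future energy arrivals. Finally, we show that
the literal analogue of Telatar's conjecture fails at high outage: for two
Rayleigh slots, the optimum can use two different positive powers.
\end{abstract}

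\section{Introduction}
A small energy harvesting (EH) node usually has no channel state information
(CSI). Its main protection against fading is to spread a codeword over
several independently fading slots. It must then decide how much stored
energy each codeword receives and how that energy is divided among the slots.
The simplest rule is to use one fixed power whenever the buffer allows it and
to stay silent otherwise. This paper proves that, with an infinite buffer, no
other rule achieves a lower outage probability.

\subsection{Literature Review}
Morsi, Michalopoulos, and Schober \cite{Morsi} analyzed this on-off rule and
a best-effort variant for Nakagami-$m$ fading. They observed numerically that
the better of the two comes close to the offline optimum of Huang, Zhang, and
Cui \cite{Huang}. In both works, a codeword occupies one slot. The average
outage probability is then a sum of functions of one variable, and under an
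average power constraint a tangent construction leads to on-off signaling
\cite{Huang,Dulek}.

Codewords that span several slots lead to the block-fading outage problem of
Ozarow, Shamai, and Wyner \cite{Ozarow}. Caire, Taricco, and Biglieri
\cite{Caire} solved it for a transmitter with CSI. Without CSI, equal powers
are commonly assumed, as in \cite{ZhangMitra}. The textbook treatment
\cite[Sec.~5.4.4]{Tse} refers to an exercise for their optimality in Rayleigh
fading, but some restriction on rate or SNR is necessary (see
Section~\ref{s:sharp}). The allocation has been optimized under a high-SNR
approximation \cite{Zeng} and, recently, for correlated slots as the number
of receive antennas tends to infinity \cite{Xu}.

The closest exact results concern transmit antennas instead of slots. Telatar
\cite{Telatar} conjectured that outage is minimized by equal power on a
subset of the antennas. Abbe, Huang, and Telatar \cite{Abbe} proved this for
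one receive antenna, where the outage event is linear in the fading gains;
see also \cite{Bock,Szekely}. Li, Yan, and Gu \cite{Li} found a $2\times2$
counterexample at high outage probability, and suggested that the conjecture
survives at low outage probability.

\subsection{Motivation and Contribution}
Concavity shows that equal powers maximize the \emph{mean} mutual
information, but it does not order the quantiles. The results for weighted
sums of fading gains describe the block-fading channel only in the limit of
vanishing SNR. We know of no earlier proof that equal powers minimize outage
at a general SNR and number of slots. We prove the following.
\begin{itemize}
\item At average SNR $\gamma$ and rate $R$, constant power is the unique
optimal allocation whenever $\gamma\ge\min\{1,\e^R-1\}$
(Theorem~\ref{t:const}). This includes every case in which an outage
probability of $1/2$ or less is achievable.
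\item With an infinite buffer, the on-off policy is optimal among all online
and offline policies, for every $n$, rate, and harvesting level
(Theorem~\ref{t:onoff}).
\item For a known energy profile within one codeword, the staircase
allocation of \cite{Yang} minimizes outage at all rates if its lowest level
is at least $0$\,dB (Corollary~\ref{c:stair}).
\item The outage level $1/2$ and the rate $\ln(1+\gamma)$ are sharp uniform
thresholds. Beyond them, even equal power on a subset of the slots can be
suboptimal (Propositions~\ref{p:sharp} and \ref{p:counter}).
\end{itemize}
As in \cite{Abbe}, we combine first-order optimality conditions with
unimodality. The convolution identities used there rely on linearity and are
not available here. We replace them with an inequality for two slots,
conditioned on the information that they carry together.

Section~\ref{s:model} fixes the model. Section~\ref{s:one} treats one
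codeword, and Section~\ref{s:long} treats a sequence of codewords powered
from a buffer. Section~\ref{s:sharp} gives the counterexamples. The longer
proofs are in the appendices.

\emph{Notation:} Rates are in nats per channel use. We write $\one$ for the
all-ones vector, $\bar p=\frac1n\sum_ip_i$ for the mean of
$\vp\in[0,\infty)^n$, and $\partial_i=\partial/\partial p_i$. A vector $\vp$
majorizes $\vp'$ if both have the same sum and, for each $k$, the $k$ largest
entries of $\vp$ sum to at least as much as those of $\vp'$.

\section{System Model}\label{s:model}
\subsection{Channel and Communication Model}
A codeword of rate $R>0$ occupies a frame of $n$ slots. The power gains
$H_1,\dots,H_n$ are independent and have the unit-mean Gamma density
\begin{equation}
\psi(h)=\frac{m^m}{\Gamma(m)}h^{m-1}\e^{-mh},\qquad h>0,
\end{equation}
where $m\ge1$ is real. This covers Rayleigh fading ($m=1$) and maximal-ratio
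combining of any number of independent, identically distributed Rayleigh
branches. Only the receiver knows the gains. Energy is normalized so that
spending $p_i$ in slot $i$ gives mean received SNR $p_i$. The accumulated
mutual information, the outage probability, and the success probability are
\begin{equation}
S=\sum_{i=1}^n\ln(1+p_iH_i),\qquad F(\vp)=\pr(S<nR),\qquad G(\vp)=1-F(\vp).
\end{equation}
The $\varepsilon$-outage capacity $C_\varepsilon(\gamma)$ at SNR $\gamma>0$
is the largest $R$ such that $F(\vp)\le\varepsilon$ for some $\vp$ with
$\bar p\le\gamma$.

\subsection{EH and Energy Storage Model}
In frame $j$, the node harvests energy $nX(j)$. The sequence $\{X(j)\}$ is
nonnegative, stationary, ergodic, and independent of the gains, with mean
$\bar X\in(0,\infty)$. The buffer has capacity $K\le\infty$ and a fixed
finite initial content $B(1)$. The node chooses $\vp(j)$ with
$n\bar p(j)\le B(j)$, and
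\begin{equation}
B(j+1)=\min\{B(j)-n\bar p(j)+nX(j),\,K\}.
\end{equation}
A \emph{policy} may base $\vp(j)$ on the entire sequence $\{X(j)\}$, on the
gains of earlier frames, and on independent randomness. Its average outage
probability over $T$ frames is therefore
$P_{\rm out}(T)=\frac1T\sum_{j=1}^T\E[F(\vp(j))]$.

The \emph{on-off policy} with power $M$ uses $\vp(j)=M\one$ if $B(j)\ge nM$,
and is silent otherwise. This is the rule of \cite{Morsi}, applied once per
frame.

\section{Optimal Power Allocation for One Codeword}\label{s:one}
\subsection{Optimality of Constant Power}
\begin{theorem}\label{t:const}
Let $n\ge1$ and $m\ge1$. If $R\le\ln(1+\gamma)$ or $\gamma\ge1$, then
$\gamma\one$ is the unique minimizer of $F(\vp)$ subject to
$\bar p\le\gamma$.
\end{theorem}
The proof is given in Section~\ref{ss:marginal}.

\begin{corollary}\label{c:cap}
If some $\vp$ with $\bar p\le\gamma$ has $F(\vp)\le1/2$, then $\gamma\one$ is
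the unique optimal allocation. Hence, for $0<\varepsilon\le1/2$, the outage
capacity $C_\varepsilon(\gamma)$ is the $\varepsilon$-quantile of
$\frac1n\sum_i\ln(1+\gamma H_i)$.
\end{corollary}
\begin{proof}
At $R=\ln(1+\gamma)$, Theorem~\ref{t:const} and Jensen's inequality give
\[
F(\vp)\ge F(\gamma\one)\ge\pr\Big(\frac1n\sum_iH_i<1\Big)>\frac12
\]
for all feasible $\vp$, since the median of a Gamma distribution is below its
mean \cite{Chen}. As $F$ is nondecreasing in $R$, the hypothesis forces
$R<\ln(1+\gamma)$, and Theorem~\ref{t:const} applies.
\end{proof}

\subsection{The Marginal Value of Power}\label{ss:marginal}
For $\vp\ne\boldsymbol0$, the sum $S$ has a density $f_S$ that is positive on
$(0,\infty)$. Define the marginal value of power in slot $i$ by
\begin{equation}\label{e:a}
a_i=\E\left[\frac{H_i}{1+p_iH_i}\,\middle|\,S=nR\right].
\end{equation}
Throughout, conditioning on a sum is defined by the corresponding convolution
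integral. We have $a_i>0$, and $a_i=1$ if $p_i=0$.

\begin{lemma}\label{l:grad}
The function $G$ is continuous on $[0,\infty)^n$ and continuously
differentiable away from the origin, where $\partial_iG=f_S(nR)\,a_i$.
\end{lemma}

\begin{lemma}\label{l:key}
If $p_1>p_2>0$ and $a_1\ge a_2$, then
\begin{equation}
p_1<1\qquad\text{and}\qquad a_2\ge\frac1{1+p_2}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:grad} for Lemma~\ref{l:grad} and Appendix~\ref{a:key} for
Lemma~\ref{l:key}.
\end{proof}

Lemma~\ref{l:key} is the main step. The quantity $1/(1+p_2)$ is the marginal
value of power on a channel without fading. Thus unequal powers can be in
equilibrium only if power is at least this valuable at the edge of outage,
and that requires a high rate.

\begin{proof}[Proof of Theorem~\ref{t:const}]
A minimizer $\vp$ exists by compactness. By Lemma~\ref{l:grad}, it satisfies
$\bar p=\gamma$, and there is a $\lambda$ with $a_i=\lambda$ if $p_i>0$ and
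$a_i\le\lambda$ otherwise. Put $y_i=\ln(1+p_iH_i)$. Since $1-\e^{-y}$ is
concave,
\begin{equation}\label{e:jensen}
\gamma\lambda=\frac1n\sum_ip_ia_i
=\E\Big[\frac1n\sum_i(1-\e^{-y_i})\,\Big|\,S=nR\Big]\le1-\e^{-R}.
\end{equation}
Suppose that $\vp\ne\gamma\one$, and label the slots so that
$p_1>\gamma>p_2$.

If $p_2=0$, then $\lambda\ge1$. By \eqref{e:jensen},
$\gamma\le1-\e^{-R}<\min\{1,\e^R-1\}$.

If $p_2>0$, then $a_1=a_2=\lambda$. Lemma~\ref{l:key} gives $\gamma<p_1<1$
and $\lambda>1/(1+\gamma)$. By \eqref{e:jensen},
$\gamma/(1+\gamma)<1-\e^{-R}$, that is, $\gamma<\e^R-1$.

Both cases contradict the hypothesis.
\end{proof}

\subsection{Energy Arriving During the Codeword}
\begin{theorem}\label{t:major}
If $\vp$ majorizes $\vp'$ and $\min_ip_i'\ge1$, then $F(\vp')\le F(\vp)$ for
every $R$.
\end{theorem}
\begin{proof}
Sort both vectors in decreasing order. If they differ, let $k$ be the first
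index with $p_k<p_k'$, and let $j<k$ be the last earlier index with
$p_j>p_j'$. Move the amount $\min\{p_j-p_j',\,p_k'-p_k\}$ continuously from
slot $j$ to slot $k$. This standard transfer preserves the order and the
majorization, and makes one more coordinate agree
\cite[Lemma~2.B.1]{Marshall}. In the interior of the transfer, $p_j>p_k>0$
and $p_j>1$. Hence $a_j<a_k$ by Lemma~\ref{l:key}, and $F$ decreases.
Finitely many transfers lead to $\vp'$.
\end{proof}

Suppose that the node knows in advance the total energy $E_k$ that becomes
available up to slot $k$, where $0=E_0\le E_1\le\dots\le E_n$, and has an
infinite buffer. The constraints are $\sum_{i\le k}p_i\le E_k$ for all $k$.
The \emph{staircase allocation} $\vp^\circ$ consists of the increments of the
greatest convex minorant of $k\mapsto E_k$. It is the classical optimal
allocation for a channel without fading \cite{Yang}.

\begin{corollary}\label{c:stair}
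If $E_k\ge k$ for all $k$, then $\vp^\circ$ minimizes the outage probability
at every rate.
\end{corollary}
\begin{proof}
The hypothesis gives $\min_ip_i^\circ=\min_{k\ge1}E_k/k\ge1$. Take a feasible
$\vp$ and raise $p_n$ until $\sum_ip_i=E_n$. The sum of the $k$ smallest
entries of $\vp$ is convex in $k$ and at most $E_k$, so it is at most
$\sum_{i\le k}p_i^\circ$. Thus $\vp$ majorizes $\vp^\circ$, and
Theorem~\ref{t:major} applies.
\end{proof}

\section{Optimal Transmission Policy with an Energy Buffer}\label{s:long}
Let $g(p)=G(p\one)$ be the success probability at constant power $p$.

\begin{lemma}\label{l:shape}
The equation $pg'(p)=g(p)$ has exactly one solution $P^*>0$. For every
$M\ge P^*$ and every $\vp\in[0,\infty)^n$,
\begin{equation}\label{e:support}
G(\vp)\le g(M)+g'(M)(\bar p-M).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:shape}.
\end{proof}

\begin{theorem}\label{t:onoff}
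Let $n\ge1$, $m\ge1$, $R>0$, and $\bar X>0$ be arbitrary, and put
\begin{equation}
M=\max\{\bar X,P^*\},\qquad P_{\rm out}^*=1-\frac{\bar X}{M}\,g(M).
\end{equation}
For every $K$, every policy satisfies
$\liminf_{T\to\infty}P_{\rm out}(T)\ge P_{\rm out}^*$. For $K=\infty$, the
on-off policy with power $M$ satisfies $P_{\rm out}(T)\to P_{\rm out}^*$. For
finite $K$, its value of $\limsup_{T\to\infty}P_{\rm out}(T)$ tends to
$P_{\rm out}^*$ as $K\to\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:onoff}.
\end{proof}

\begin{remark}
Theorem~\ref{t:onoff} needs no rate condition, although
Theorem~\ref{t:const} does. Appendix~\ref{a:shape} shows why. When energy can
be saved for later, it is never best to send a codeword with average power
below $\e^R-1$. This is exactly the threshold that Theorem~\ref{t:const}
reaches. Corollary~\ref{c:cap} alone would not suffice, since the outage
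probability at $P^*$ can exceed $1/2$. For $n=m=1$, it equals $1-1/\e$.
\end{remark}

\section{Sharpness and a Counterexample}\label{s:sharp}
\begin{proposition}\label{p:sharp}
Fix $m\ge1$, $\varepsilon\in(1/2,1)$, and $\kappa>1$. There exist $n$,
$\gamma$, $R<\kappa\ln(1+\gamma)$, and $\vp$ with $\bar p=\gamma$ such that
$F(\vp)<\varepsilon<F(\gamma\one)$.
\end{proposition}
\begin{proof}
Let $\bar H_k$ be the average of $k$ gains. By the central limit theorem and
continuity, there are $k$ and $x\in(1,\kappa)$ with
$\pr(\bar H_k<x)<\varepsilon$. By the law of large numbers, there is $n>k$
with $\pr(\bar H_n<x)>\varepsilon$. Set $R=x\gamma$, and let $\vp$ put power
$n\gamma/k$ on each of $k$ slots. As $\gamma\to0$, we have
$F(\vp)\to\pr(\bar H_k<x)$, $F(\gamma\one)\to\pr(\bar H_n<x)$, and
$R/\ln(1+\gamma)\to x$.
\end{proof}

The next example follows the pattern of \cite{Li}: the parameters are placed
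where concentrating all the power stops being locally optimal.

\begin{proposition}\label{p:counter}
Let $n=2$, $m=1$, and $R=\frac12\ln\frac52$. For all $\gamma>3/10$
sufficiently close to $3/10$, every optimal allocation has two different
positive entries.
\end{proposition}
\begin{proof}
See Appendix~\ref{a:counter}.
\end{proof}

\section{Conclusion}
For independent Nakagami-$m$ slots with $m\ge1$, constant power achieves the
outage capacity at every outage level up to $1/2$. With an infinite energy
buffer, switching one constant power on and off is optimal at every rate, and
knowledge of future energy arrivals brings no gain. We have not determined
the best allocation of a fixed per-codeword budget when
$\gamma<\min\{1,\e^R-1\}$, where every allocation fails more than half of the
time. The exact optimum for a fixed finite buffer and the case $m<1$ are also
not covered.

\appendices
\section{Proof of Lemma \ref{l:grad} (Gradient of the Success
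Probability)}\label{a:grad}
Clearly $G(\vp)\to0$ as $\vp\to\boldsymbol0$. Near a point with $p_k>0$, put
$S'=S-\ln(1+p_kH_k)$ and write
\[
G(\vp)=\E\Big[\bar\Psi\Big(\frac{\e^{nR-S'}-1}{p_k}\Big)\Big],
\qquad\bar\Psi(h)=\pr(H_k\ge h).
\]
The function $\bar\Psi$ is Lipschitz, and continuously differentiable except
possibly at $0$. Its argument is almost surely nonzero, and the derivative of
that argument in $p_i$ is locally bounded by a constant times $1+H_i$.
Dominated convergence gives continuous partial derivatives, one-sided at the
boundary. If $f_k$ is the density of $\ln(1+p_kH_k)$, they are
\[
\partial_iG=\E\Big[f_k(nR-S')\frac{H_i}{1+p_iH_i}\Big],
\]
where $H_k$ is set to the value for which $S=nR$. This equals $f_S(nR)a_i$.
\qed

\section{Proof of Lemma \ref{l:key} (Comparison of Two Slots)}\label{a:key}
For $i=1,2$, put
\[
\theta_i=\frac m{p_i},\quad x_i=p_iH_i,\quad y_i=\ln(1+x_i),\quad
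z_i=\frac1{1+x_i},\quad w_i=1-z_i,
\]
and let $b=\theta_2-\theta_1>0$. The density of $y_i$ is
\begin{equation}\label{e:f}
f_i(y)=\frac{\theta_i^m}{\Gamma(m)}(\e^y-1)^{m-1}\e^{\,y-\theta_i(\e^y-1)},
\qquad y>0.
\end{equation}
It is log-concave because $m\ge1$. For a function $\phi$ of $(y_1,y_2)$,
define
\[
\br{\phi}(t)=\int_0^t\phi(y_1,t-y_1)f_1(y_1)f_2(t-y_1)\,\dd y_1 .
\]
Let $D=\theta_1w_1-\theta_2w_2$ and $\xi_i=(\theta_i+m)w_i-m$. Since
$\E[w_i\mid S=nR]=p_ia_i$,
\begin{equation}\label{e:means}
\E[D\mid S=nR]=m(a_1-a_2),\qquad
\E[\xi_2\mid S=nR]=m\big((1+p_2)a_2-1\big).
\end{equation}

\subsection{Inequalities for a Fixed Sum $y_1+y_2$}
\begin{lemma}\label{l:pair}
For every $t>0$:
\begin{enumerate}
\item[(a)] if $p_1\ge1$, then $\br D(t)<0$;
\item[(b)] in all cases, $\frac mb\br D(t)\le\br{w_2(\xi_1-w_1/4)}(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on the segment $y_1+y_2=t$, where $(1+x_1)(1+x_2)=\e^t$. Put
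$d=x_1-x_2$, $q=x_1x_2$, and $s=\theta_1q$. Then
\begin{equation}\label{e:dict}
\e^tw_1w_2=q,\qquad \e^tw_2=q+x_2,\qquad \e^tD=\theta_1d-b(q+x_2).
\end{equation}
For $k\ge1$ and a smooth function $\eta$ of $s$, define
\[
I_k[\phi]=\int_0^t\phi\,q^{k-1}\e^{-\theta_1x_1-\theta_2x_2}\,\dd y_1,
\qquad \mathcal T_k\eta=s\eta'+(k+s)\eta .
\]
By \eqref{e:f}, $\br\phi(t)$ equals $I_m[\phi]$ times a positive factor that
does not depend on $\phi$.

Along the segment, the derivatives of $x_2$, $q$, and
$\theta_1x_1+\theta_2x_2$ with respect to $y_1$ are $-(1+x_2)$, $-d$, and
$\theta_1d-b(1+x_2)$, respectively. The function
$\eta\,q^k\e^{-\theta_1x_1-\theta_2x_2}$ vanishes at both endpoints, and so
does its product with $x_2$. Integrating the derivatives of these two
functions gives
\begin{align}
I_k[d\,\mathcal T_k\eta]&=b\,I_k[q(1+x_2)\eta],\label{e:ibp1}\\
I_k[x_2d\,\mathcal T_k\eta+q(1+x_2)\eta]&=b\,I_k[qx_2(1+x_2)\eta].
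\label{e:ibp2}
\end{align}
The function $\omega(s)=\int_0^1v^{m-1}\e^{-s(1-v)}\dd v$ satisfies
$\mathcal T_m\omega=\big[v^m\e^{-s(1-v)}\big]_{v=0}^{1}=1$. Hence
\eqref{e:ibp1} yields the exact identity
\begin{equation}\label{e:exact}
I_m[d]=b\,I_m[q(1+x_2)\omega].
\end{equation}

\emph{Part (a).} Here $\theta_1\le m$, so $\theta_1\omega\le1$. Also
$s\omega\le1-\e^{-s}<1$, since $m\ge1$. By \eqref{e:exact},
\[
\theta_1I_m[d]=b\,I_m[\theta_1\omega\,q+s\omega\,x_2]<b\,I_m[q+x_2].
\]
By \eqref{e:dict}, this is (a).

\emph{Part (b).} Put $\nu=m+1\ge2$, $\sigma=\nu+s$, and $A=\theta_1x_2$. A
direct calculation gives
$\mathcal T_m(\nu/\sigma)=m+s^2/\sigma^2\ge\mathcal T_m(m\omega)$. Since
$(s^m\e^s\eta)'=s^{m-1}\e^s\mathcal T_m\eta$, integration from $0$ gives
$m\omega\le\nu/\sigma$. Thus \eqref{e:exact} implies
\begin{equation}\label{e:step}
\frac{m\theta_1}{b}I_m[d]\le I_\nu\Big[\theta_1(1+x_2)\frac\nu\sigma\Big]
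=I_\nu\Big[\theta_1+\frac{\nu A-\theta_1s}{\sigma}\Big].
\end{equation}
We bound the last fraction after adding a term whose integral is nonnegative.
Choose
\[
\eta=\frac1{\sigma^2+\nu},\qquad
U=\mathcal T_\nu\eta=\sigma\eta(1-2s\eta),\qquad V=\frac\nu\sigma+s\eta .
\]
Multiplying \eqref{e:ibp2}, with $k=\nu$, by $\theta_1^2$ shows that
\[
Z=(\theta_1s-A^2)U+(\theta_1s+sA)\eta\qquad\text{satisfies}\qquad
I_\nu[Z]\ge0 .
\]
Collecting terms, we obtain
\begin{equation}\label{e:quad}
\frac{\nu A-\theta_1s}\sigma+Z
=VA-UA^2-\theta_1s\Big(\frac1\sigma-U-\eta\Big).
\end{equation}
Substituting $1/\eta=\sigma^2+\nu$ and $s=\sigma-\nu$ gives
\begin{align}
\frac1\sigma-U-\eta&=\frac{s\eta^2(\sigma^2-\nu)}\sigma\ \ge0,\label{e:i1}\\
(\nu+1)\sigma\eta-V&=\frac{\nu s\eta}\sigma\ \ge0,\label{e:i2}\\
1-2s\eta-V&=s\eta\Big(\sigma-3+\frac\nu\sigma\Big)\ \ge0.\label{e:i3}
\end{align}
The last sign holds because $\sigma\ge\nu\ge2$ and
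$\sigma-3+2/\sigma=(\sigma-1)(\sigma-2)/\sigma$. Since $V>0$, \eqref{e:i2}
and \eqref{e:i3} imply $U>0$ and $V^2\le(\nu+1)U$. By \eqref{e:i1}, the right
side of \eqref{e:quad} is therefore at most
\[
\frac{V^2}{4U}\le\frac{m+2}4\le m-\frac14 .
\]
As $I_\nu[1]=I_m[q]$, inequality \eqref{e:step} now gives
$\frac{m\theta_1}bI_m[d]\le(\theta_1+m-\frac14)I_m[q]$. Subtracting
$mI_m[q+x_2]$ from both sides and using \eqref{e:dict} proves (b).
\end{proof}

Assume from now on that $a_1\ge a_2$. The conditional mean of $D$ given
$S=nR$ is an average of its conditional means given $y_1+y_2=t$. Hence
\eqref{e:means} and Lemma~\ref{l:pair}(a) force $p_1<1$, that is,
$\theta_1>m$. This is the first claim of Lemma~\ref{l:key}.

\subsection{Two Functions with a Monotone Ratio}
For a continuously differentiable function $v$ of $y_i$, define
\[
\mathcal L_iv=-\frac{\dd v}{\dd y_i}
+v\Big(\frac{\theta_i}{z_i}-\frac{m-1}{w_i}-2\Big).
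\]
By \eqref{e:f}, $(\e^yvf_i)'=-\e^y(\mathcal L_iv)f_i$. Since
$\dd w_i/\dd y_i=z_i$, we have $\mathcal L_i(w_iz_i)=\xi_i$.

Let $\delta=\max\{w_1-\frac12,0\}$ and $u=w_1z_1+\delta^2$. Thus
$u=w_1(1-w_1)$ for $w_1\le\frac12$, and $u=\frac14$ otherwise. It is
continuously differentiable and nondecreasing in $y_1$. If $w_1>\frac12$,
then $\theta_1/z_1-(m-1)/w_1\ge1/z_1>2$ and $\delta+z_1=\frac12$, so
\[
\mathcal L_1(\delta^2)\ge-2\delta z_1\ge-\frac18\ge-\frac{w_1}4 .
\]
Therefore $\mathcal L_1u\ge\xi_1-w_1/4$ for all $y_1>0$. Define
\[
Q(t)=\e^t\br{uw_2}(t),\qquad N(t)=\e^t\br{w_2z_2}(t).
\]
These are the convolutions $(\e^yuf_1)*(\e^yw_2f_2)$ and
$(\e^yf_1)*(\e^yw_2z_2f_2)$. Both vanish at $0$ and are positive for $t>0$.
The factors $\e^yuf_1$ and $\e^yw_2z_2f_2$ are continuously differentiable on
$[0,\infty)$ and vanish at $0$. Differentiating these factors and applying
Lemma~\ref{l:pair}(b), we find
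\begin{equation}\label{e:QN}
Q'=-\e^t\br{w_2\mathcal L_1u}\le-\frac mb\,\e^t\br D,\qquad
N'=-\e^t\br{\xi_2}.
\end{equation}

Efron's theorem \cite{Efron} states that if $Y_1,Y_2$ are independent with
log-concave densities and $\Phi$ is nondecreasing in each argument, then
$\E[\Phi(Y_1,Y_2)\mid Y_1+Y_2=t]$ is nondecreasing in $t$. Give $Y_1$ the
density $f_1$, and give $Y_2$ the density proportional to
\[
w_2z_2f_2\ \propto\ (\e^y-1)^m\e^{-y-\theta_2(\e^y-1)} .
\]
Both are log-concave. For $\Phi=u(y_1)\e^{y_2}$, the conditional expectation
equals $Q(t)/N(t)$. Hence $Q/N$ is nondecreasing.

\subsection{Including the Remaining Slots}
Put $r=nR$. By \eqref{e:means}, it remains to prove
$\E[\xi_2\mid S=r]\ge0$.

Suppose first that no other slot has positive power. Then $\br D(r)\ge0$, so
$Q'(r)\le0$ by \eqref{e:QN}. Since $Q/N$ is nondecreasing,
$N'(r)/N(r)\le Q'(r)/Q(r)\le0$. Thus $\br{\xi_2}(r)\ge0$, as required.

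Otherwise, $S-y_1-y_2$ has a density $f_0$ that is bounded and log-concave,
since convolution preserves both properties \cite{Prekopa}. Let
$\rho(t)=\e^{-t}f_0(r-t)$ on $(0,r)$, extended continuously to $[0,r]$. Then
\[
f_S(r)\,\E[\phi\mid S=r]=\int_0^r\e^t\br\phi(t)\rho(t)\,\dd t .
\]
By \eqref{e:means} and \eqref{e:QN}, we know that $\int_0^rQ'\rho\le0$, and
we must show that $\int_0^rN'\rho\le0$.

Let $t_0$ maximize $\rho$. As $\rho$ is log-concave, the set $\{\rho>c\}$ is,
for $0<c<\rho(t_0)$, an interval with endpoints $\alpha_c<\beta_c$ that
satisfy $\alpha_c\le t_0\le\beta_c$. By Fubini's theorem,
\begin{equation}\label{e:layer}
\int_0^rQ'\rho\,\dd t
=\int_0^{\rho(t_0)}\big(Q(\beta_c)-Q(\alpha_c)\big)\,\dd c,
\end{equation}
and the same formula holds for $N$. If $t_0=0$, then \eqref{e:layer} is
positive, which is impossible. So $t_0>0$, and $\kappa=Q(t_0)/N(t_0)$ is
positive. Monotonicity of $Q/N$ gives $Q(\beta_c)\ge\kappa N(\beta_c)$ and
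$Q(\alpha_c)\le\kappa N(\alpha_c)$. Consequently,
$\kappa\int_0^rN'\rho\le\int_0^rQ'\rho\le0$. \qed

\section{Proof of Lemma \ref{l:shape} (Supporting Hyperplane)}\label{a:shape}
\subsection{Constant Allocations}
The function $(\boldsymbol h,v)\mapsto\sum_iv\ln(1+h_i/v)-nRv$ is concave for
$\boldsymbol h\ge0$ and $v>0$, so the set on which it is nonnegative is
convex. Pr\'ekopa's theorem \cite{Prekopa} states that marginals of
log-concave functions are log-concave. Applied to the indicator of this set
times $\prod_i\psi(h_i)$, it shows that $v\mapsto g(1/v)$ is log-concave.

Thus $\ell(v)=-\frac{\dd}{\dd v}\ln g(1/v)$ is nondecreasing. It is positive
and continuous by Lemma~\ref{l:grad}. Hence
\[
\frac{pg'(p)}{g(p)}=\frac{\ell(1/p)}p
\]
decreases strictly and continuously from $\infty$ to $0$, and equals $1$ at a
unique point $P^*$. The ratio $g(p)/p$ increases up to $P^*$ and decreases
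afterwards. On $[P^*,\infty)$, the derivative $g'=(pg'/g)(g/p)$ is a product
of positive decreasing functions, so $g$ is concave there.

Replace $g$ on $[0,P^*]$ by the line $p\,g(P^*)/P^*$. The result is a
differentiable concave function that dominates $g$. Therefore, for
$M\ge P^*$,
\begin{equation}\label{e:tangent}
g(p)\le g(M)+g'(M)(p-M)\qquad\text{for all }p\ge0 .
\end{equation}

\subsection{A Rate Bound}
We claim that, for $\vp\ne\boldsymbol0$,
\begin{equation}\label{e:elastic}
\sum_ip_i\partial_iG(\vp)\le G(\vp)\quad\Longrightarrow\quad
nR\le\sum_i\ln(1+p_i).
\end{equation}
Let $\mathcal A=\{S\ge nR\}$ and $\beta_i=\E[H_i-1\mid\mathcal A]$.
Differentiating the density of $p_iH_i$ with respect to $p_i$ gives
$p_i\partial_iG=mG\beta_i$; both sides vanish if $p_i=0$. Hence
$\beta_i\ge0$, and the hypothesis says that $\sum_i\beta_i\le1/m$.

Put $v_i=p_i/(1+p_i)$ and choose $k$ with $v_k$ maximal. Given the other
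gains, $\mathcal A$ is the event $\{H_k\ge\tau\}$, where $\tau\ge0$ is the
least value of $H_k$ for which $S\ge nR$. Evaluate $S$ with $H_k$ replaced by
$\tau$, and use $\ln(1+p_ih)\le\ln(1+p_i)+v_i(h-1)$. This gives
\begin{equation}\label{e:over}
nR\le\sum_i\ln(1+p_i)+\sum_iv_i(H_i-1)-v_k(H_k-\tau).
\end{equation}
Since $m\ge1$, we have $\psi(h+x)\ge\e^{-mx}\psi(h)$ for $h,x>0$. Hence
$\pr(H_k\ge h+x)\ge\e^{-mx}\pr(H_k\ge h)$ for $h,x\ge0$, and so
$\E[H_k-\tau\mid\mathcal A]\ge1/m$. After taking expectations given
$\mathcal A$, the last two terms of \eqref{e:over} contribute at most
$v_k(\sum_i\beta_i-1/m)\le0$. This proves \eqref{e:elastic}.

\subsection{General Allocations}
Let $\mu=g'(M)>0$. The continuous function $G(\vp)-\mu\bar p$ vanishes at the
origin and tends to $-\infty$ as $\bar p\to\infty$, so it has a maximizer
$\vp$. If $\vp\ne\boldsymbol0$, stationarity under scaling and comparison
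with the origin give
\[
\sum_ip_i\partial_iG(\vp)=\mu\bar p\le G(\vp).
\]
By \eqref{e:elastic} and Jensen's inequality, $R\le\ln(1+\bar p)$.
Theorem~\ref{t:const} then forces $\vp=\bar p\,\one$. In either case, the
maximum equals $g(\bar p)-\mu\bar p$, which is at most $g(M)-\mu M$ by
\eqref{e:tangent}. This is \eqref{e:support}. \qed

\section{Proof of Theorem \ref{t:onoff} (Optimality of the On-Off
Policy)}\label{a:onoff}
Every policy satisfies $\sum_{j\le T}\E[\bar p(j)]\le B(1)/n+T\bar X$.
Averaging \eqref{e:support} over the frames gives
\[
\limsup_{T\to\infty}\big(1-P_{\rm out}(T)\big)
\le g(M)+g'(M)(\bar X-M)=\frac{\bar X}M\,g(M).
\]
The equality holds because either $M=\bar X$ or $Mg'(M)=g(M)$.

Now consider the on-off policy on a window of $L$ consecutive frames,
numbered $1,\dots,L$, and assume that $K\ge LnM$. Let $N_L$ be the number of
transmissions in the window, and put
\[
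W_L=\max_{0\le k\le L}\Big|\sum_{j=1}^k(X(j)-\bar X)\Big| .
\]
We show that, for any buffer content at the start of the window,
\begin{equation}\label{e:count}
N_L\ge\frac{L\bar X-W_L}M-2 .
\end{equation}
This is clear if no frame is silent, since $\bar X\le M$. Otherwise, let $k$
be the last silent frame. No overflow occurred earlier in the window, because
a full buffer would have powered all the remaining frames. Since $B(k)<nM$,
the number of transmissions before frame $k$ is at least
$((k-1)\bar X-W_L)/M-1$. Adding the $L-k$ later transmissions and using
$\bar X\le M$ proves \eqref{e:count}.

By the ergodic theorem, $W_L/L\to0$ almost surely. The convergence also holds
in mean, because $W_L/L\le\bar X+\frac1L\sum_{j\le L}X(j)$ is uniformly
integrable. Applying \eqref{e:count} to successive windows and using
stationarity, we obtain
\[
\limsup_{T\to\infty}P_{\rm out}(T)
\le P_{\rm out}^*+\frac{2+\E[W_L]/M}{L}.
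\]
For $K=\infty$, let $L\to\infty$. For finite $K$, take
$L=\lfloor K/(nM)\rfloor$ and let $K\to\infty$. \qed

\section{Proof of Proposition \ref{p:counter} (Two Rayleigh
Slots)}\label{a:counter}
At $\vp=(2\gamma,0)$, we have $a_1=(1-\e^{-2R})/(2\gamma)=3/(10\gamma)$ and
$a_2=1$. For $\gamma>3/10$, a single slot is therefore not optimal. By
continuity, it suffices to prove
\begin{equation}\label{e:goal}
G(0.3,0.3)<G(0.6,0)=\e^{-5/2},
\end{equation}
since this also excludes equal powers for $\gamma$ near $3/10$.

With equal powers, success means $(1+0.3H_1)(1+0.3H_2)\ge5/2$. This is
certain if $H_1\ge5$. For $H_1<5$, integrate over $H_2$ and substitute
$1+0.3H_1=\sqrt{5/2}\,\e^v$. With $\alpha=10\sqrt{10}/3=10.54092\ldots$ and
$v_0=\frac12\ln\frac52$, this gives
\[
G(0.3,0.3)=\e^{-5}+\alpha\int_0^{v_0}\cosh v\;\e^{20/3-\alpha\cosh v}\,\dd v .
\]
Let $c=\alpha(\cosh v_0-1)=35/3-\alpha=1.12574\ldots$, and substitute
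$x=\sqrt{2\alpha/c}\,\sinh(v/2)$. Then $\cosh v=1+cx^2/\alpha$ and
$\dd v\le\sqrt{2c/\alpha}\,\dd x$, so
\[
\e^5G(0.3,0.3)
\le1+\sqrt{2\alpha c}\int_0^1\Big(1+\frac{cx^2}\alpha\Big)\e^{c(1-x^2)}\dd x
=1+\sqrt{2\alpha c}\,\Big(J+\frac{J-1}{2\alpha}\Big),
\]
where
\[
J=\int_0^1\e^{c(1-x^2)}\dd x
=\sum_{k\ge0}\frac{(2c)^k}{1\cdot3\cdots(2k+1)} .
\]
The terms with $k\le6$ sum to less than $2.2309$, and the rest to less than
$0.0002$, so $J<2.232$. Also $\sqrt{2\alpha c}<4.872$ and $2\alpha>21$. Hence
\[
\e^5G(0.3,0.3)<1+4.872\Big(2.232+\frac{1.232}{21}\Big)<12.17<\e^{5/2}
=12.182\ldots,
\]
which proves \eqref{e:goal}. \qed

\end{document}
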